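\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of Compactness for Pentagram Spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\par\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\par\medskip}
\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\area{\mathrm{area}}

\begin{document}
\maketitle

\section{Introduction}

The {\it pentagram map\/} $T$ replaces a polygonal path by the path
through the crossings of its consecutive short diagonals. Schwartz
proved in [{\bf Sch1}] that the orbit of a convex polygon is
precompact modulo projective transformations, and gave a second proof
in [{\bf Sch2}]. In [{\bf Sch4}] he introduced {\it pentagram
spirals\/}, which are bi-infinite paths preserved, up to relabeling,
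by a power of $T$. His main theorem about them is again a compactness
theorem. This paper gives a short proof of it.

The following later developments are the closest to our subject.

\begin{enumerate}
\item Gekhtman, Shapiro, Tabachnikov and Vainshtein
[{\bf GSTV}, Proposition 5.5] obtain coordinates for the pentagram map
by lifting a polygon to vectors such that $V_{i+3}-V_{i+2}$ lies in
the span of $V_i$ and $V_{i+1}$. Our {\it balanced lifts\/} adapt this
normalization, read backwards, to spirals.

\item Mar\'{\i} Beffa [{\bf MB}] finds a Lax representation and
conserved quantities for twisted spirals of type $(n,1)$, with
$n\not\equiv 1$ mod $3$. She normalizes her lifts by determinants.

\item Affolter, Glick, Pylyavskyy and Ramassamy [{\bf AGPR}, \S 3],
and Izosimov and Pylyavskyy [{\bf IP}, \S 7], describe examples of
spiral dynamics by local moves on bipartite graphs. The moves in our
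\S 3 are in the same spirit.

\item Zou [{\bf Zou}] proves precompactness for certain spiral-shaped
twisted polygons. These are different objects from pentagram spirals.
\end{enumerate}

Schwartz builds his properly locally convex (PLC) spirals from
{\it seeds\/}. Fix $n\geq 4$ and $1\leq k\leq n-1$. A seed of type
$(n,k)$ is a convex $n$-gon with a marked point inside each of its
last $k$ sides. Let ${\cal C}(n,k)$ be the space of seeds modulo
projective transformations. Shifting the labels of the spiral
corresponds to the {\it seed map\/} $T_{n,k}$, recalled in \S 3. For
us a PLC spiral always means one generated by a seed. This is the
convention stipulated in [{\bf Sch4}, \S 3.6], and the compactness
proof there uses it too. Here is the main theorem,
[{\bf Sch4}, Theorem 1.2].

\begin{theorem}[Schwartz]
\label{compact}
For every $S\in{\cal C}(n,k)$, the set
$\{T_{n,k}^m(S):m\in\Z\}$ is precompact in ${\cal C}(n,k)$.
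\end{theorem}

The only earlier proof that we know is the original one. It writes the
pentagram map in cross ratio coordinates, transfers these to a
triangulated cylinder, and finds an invariant by deforming zigzag
paths. It then proves by cases that five consecutive vertices are in
convex position, bounds lengths and angles inductively, and extracts a
limiting seed from a limit of infinite triangulations. The type
$(4,1)$ is referred to a periodicity statement that is only checked by
computer.

Our proof uses none of these steps. List all $N=n+k$ points of the
seed in cyclic order as $v_1,\ldots,v_N$. Put $j^+=j+2$ if $v_j$ is a
marked point, and $j^+=j+1$ otherwise. With indices mod $N$, define
\begin{equation}
\label{lambda}
\lambda=\prod_{j=1}^N
\frac{\area(v_{j-2},v_j,v_{j^+})}{\area(v_{j-1},v_j,v_{j^+})}.
\end{equation}
In \S 4 and \S 5 we prove the following effective form of
Theorem \ref{compact}.

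\begin{theorem}
\label{effective}
The function $\lambda$ on ${\cal C}(n,k)$ is invariant under
$T_{n,k}$. Every seed has a $3\times N$ matrix of homogeneous
coordinates whose nonzero maximal minors all lie in $[1,\lambda^3]$.
The sets $\{\lambda\leq\Lambda\}$ are compact.
\end{theorem}

The idea is that a balanced lift of the seed satisfies
$V_{i+N}=\lambda V_i$. The dynamics only adds multiples of some of
these vectors to others, so $\lambda$ does not change. Moreover, the
nonzero determinants $\det(V_i,V_j,V_l)$ are {\it monotone in each
index\/}. They gain a factor $\lambda^3$ in one trip around the
polygon, and this traps them all.

In \S 6 we also recover the geometric corollaries,
[{\bf Sch4}, Theorems 1.3 and 1.4], with a rate of winding.

\begin{theorem}[Schwartz]
\label{omega}
A PLC spiral converges inward to a point $o$, and its outward limit
set is a line $L$. Its triangulation has support
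$\R\P^2-L-\{o\}$.
\end{theorem}

\begin{theorem}
\label{wind}
Any $n+k$ consecutive edges of a PLC spiral make at least one full
turn around $o$. Hence the spiral winds around $o$ infinitely often.
\end{theorem}

Sections 2 and 3 set up the definitions. No result about the pentagram
map is assumed.

\section{Preliminaries}

\subsection{Marked Polygons}

A {\it convex polygon\/} in $\R\P^2$ is one that is strictly convex in
some affine chart. We write $(ab)$ for the line through $a$ and $b$.

A {\it marked polygon\/} is a convex $n$-gon with $k$ points chosen in
the interiors of distinct sides. We call the vertices {\it corners\/}
and the chosen points {\it marks\/}. We list all these points in
cyclic order as an $N$-periodic sequence $(v_i)_{i\in\Z}$. Note that
$N\geq 5$, and that both neighbors of a mark are corners.

A {\it triple\/} is a list of integers $(i,j,l)$ with $i<j<l<i+N$. It
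is {\it flat\/} if $v_i,v_j,v_l$ are collinear. This happens exactly
when these points are a mark and its two neighbors. In particular, a
flat triple has two of its gaps $j-i$, $l-j$, $i+N-l$ equal to $1$.

\subsection{Lifts and Brackets}
\label{lifts}

Choose an affine chart in which the polygon is convex and runs
counterclockwise. A {\it lift\/} is a sequence
$V_i=r_i(v_i,1)\in\R^3$ with all $r_i>0$. It need not be periodic. We
write
$$[i,j,l]=\det(V_i,V_j,V_l).$$
The bracket of a triple is $2r_ir_jr_l\,\area(v_i,v_j,v_l)$. It is
zero for flat triples and positive for the others.

Conversely, suppose that the brackets of $V_1,\ldots,V_N$ have these
signs for $1\leq i<j<l\leq N$. With indices mod $N$, the functional
$\sum_i\det(V_i,V_{i+1},\cdot)$ is positive on every $V_j$. In the
affine chart where it equals $1$, the signs say that the corners form
a strictly convex polygon and that each mark lies strictly between its
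neighbors. So the vectors represent a marked polygon.

We will also use the Pl\"ucker relation
\begin{equation}
\label{plucker}
[x,a,c][x,b,d]=[x,a,b][x,c,d]+[x,a,d][x,b,c].
\end{equation}

\section{The Space of Pentagram Spirals}

\subsection{Seeds and the Seed Map}

These definitions come from [{\bf Sch4}, \S\S 3.3--3.4]. A {\it
seed\/} is a marked polygon with corners $A_j$ and marks $B_j$ in the
order
$$(v_1,\ldots,v_N)=
(A_1,\ldots,A_{n-k},\ A_{n-k+1},B_{n-k+1},\ \ldots,\ A_n,B_n).$$
We topologize ${\cal C}(n,k)$ by moving $A_1,\ldots,A_4$ to a fixed
projective frame. The seed map sends $(A,B)$ to $(A^*,B^*)$, where
\begin{equation}
\label{seedmap}
\begin{aligned}
A_j^*&=A_{j+1} && (1\leq j\leq n-k),\\
A_j^*&=B_j && (n-k<j\leq n),\\
B_n^*&=(A_n^*A_1^*)\cap(A_1A_2^*),\\
B_j^*&=(A_j^*A_{j+1}^*)\cap(A_{j+1}B_{j+1}^*) && (j=n-1,\ldots,n-k+1).
\end{aligned}
\end{equation}

\subsection{Moves}

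Suppose that $v_{i-1}$ is a mark and $v_{i+1}$ is a corner. The
{\it move at $i$\/} replaces $v_i$, periodically, by
$$v_i'=(v_{i-1}v_{i+1})\cap(v_iv_{i+2}).$$
This is the crossing of the diagonals of the strictly convex
quadrilateral $v_{i-1}v_iv_{i+1}v_{i+2}$. The result is again a marked
polygon: the triangle $v_{i-1}v_iv_{i+1}$ is cut off, $v_{i-1}$ becomes
a corner, and $v_i'$ is a mark on the new side.

\begin{center}
\begin{picture}(240,130)(-35,-15)
\qbezier(0,105)(0,50)(0,0)
\qbezier(0,0)(60,0)(120,0)
\qbezier(120,0)(150,30)(180,60)
\qbezier[45](0,60)(60,30)(120,0)
\qbezier[60](0,0)(90,30)(180,60)
\put(0,105){\circle*{4}} \put(-25,103){$v_{-2}$}
\put(0,60){\circle{6}}   \put(-25,58){$v_{-1}$}
\put(0,0){\circle*{4}}   \put(-17,-7){$v_0$}
\put(120,0){\circle*{4}} \put(125,-8){$v_1$}
\put(180,60){\circle*{4}}\put(186,58){$v_2$}
\put(72,24){\circle{6}}  \put(69,34){$v_0'$}
\end{picture}

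{\bf Figure 3.1:} The move at $0$.
\end{center}

Starting from a seed, make the moves at $1,-1,\ldots,3-2k$ in that
order. The first is allowed because $v_2=A_2$ is a corner, and each
one creates the corner that the next one needs. By (\ref{seedmap}),
they replace $A_1,A_n,\ldots,A_{n-k+2}$ with
$B_n^*,B_{n-1}^*,\ldots,B_{n-k+1}^*$. Thus {\it $T_{n,k}$ consists of
$k$ moves followed by the relabeling $v_i^*=v_{i+1}$.\/}

\subsection{The Inverse Map}

\begin{lemma}
\label{inverse}
$T_{n,k}$ is a bijection of the set of seeds.
\end{lemma}

\startproof
It suffices to undo a move uniquely. Take a marked polygon in which
$v_0'$ is a mark and $v_{-2}$ is a corner. The only candidate for the
old point is $v_0=(v_{-2}v_{-1})\cap(v_0'v_2)$.

Delete the side $v_{-1}v_1$ and extend the two adjacent sides until
they meet at a point $x$. This operation is dual to deleting a vertex,
so it gives a convex $(n-1)$-gon. Work in a chart containing that
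polygon. The point $v_2$ lies on the extension of the side $xv_1$ of
the triangle $v_{-1}xv_1$. Hence the line $(v_2v_0')$, which crosses
the open side $v_{-1}v_1$, also crosses the open side $v_{-1}x$. The
latter crossing is $v_0$. Cutting off $x$ along $v_0v_1$ gives the
required marked polygon.
\endproof

\noindent{\bf Remark:}
The interior of the triangle $v_{-1}xv_1$ is the set of places where a
new vertex can be inserted between $v_{-1}$ and $v_1$. So, once
$A_1,\ldots,A_4$ are fixed, each further corner of a seed ranges over
an open triangle, and each mark over an open segment. This is the
description of ${\cal C}(n,k)$ as a cell of dimension $2n-8+k$ in
[{\bf Sch4}, Theorem 1.1].

\section{The Invariant}

\subsection{Balanced Lifts}

Given a lift of a marked polygon, let $E_j$ be the plane spanned by
$V_j$ and $V_{j^+}$. Call the lift {\it balanced\/} if
\begin{equation}
\label{balance}
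V_{j-1}-V_{j-2}\in E_j\qquad\mbox{for all }j\in\Z.
\end{equation}
This says that $[j-2,j,j^+]=[j-1,j,j^+]$. Neither triple is flat, so
the condition just sets $r_{j-1}/r_{j-2}$ equal to the $j$th factor in
(\ref{lambda}). Therefore a balanced lift exists, is unique up to
scale, and satisfies
\begin{equation}
\label{multiplier}
V_{i+N}=\lambda V_i.
\end{equation}
Linear maps preserve (\ref{balance}) and (\ref{multiplier}), so
$\lambda$ is a projective invariant. It is also unchanged by a cyclic
relabeling.

\subsection{Invariance}

\begin{lemma}
\label{invariance}
Moves preserve $\lambda$. Hence so does $T_{n,k}$.
\end{lemma}

\startproof
Consider the move at $0$, and take a balanced lift. Since $v_0'$ lies
between $v_0$ and $v_2$, it has a lift
$$V_0'=V_0+tV_2,\qquad t>0.$$
Replace $V_{mN}$ by $\lambda^mV_0'$ for all $m$. Equation
(\ref{multiplier}) persists, so we need only check that the new lift
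is balanced. The plane $E_{-1}$ is unchanged, because $v_0'$ lies on
$(v_{-1}v_1)$. So (\ref{balance}) is affected only for $j=0,1,2$
mod $N$.

For $j=1,2$, the plane $E_j$ is unchanged and contains $V_2$, while
the difference $V_{j-1}-V_{j-2}$ changes by $\pm tV_2$.

For $j=0$, the vector $V_{-1}-V_{-2}$ represents the point
$(v_{-2}v_{-1})\cap(v_0v_1)=v_0$. So it is a multiple of
$V_0=V_0'-tV_2$, which lies in the new plane $E_0$.
\endproof

\section{Compactness of the Orbit Closures}

\subsection{Monotonicity}

Fix a balanced lift. A {\it step\/} passes from one triple to another
by adding $1$ to one entry.

\begin{lemma}
\label{step}
A step that ends at a non-flat triple does not decrease the bracket.
\end{lemma}

\startproof
The {\it rotation\/} $(i,j,l)\mapsto(j,l,i+N)$ multiplies all brackets
by $\lambda$. After rotating and relabeling, we may assume that the
step goes from $(0,j,l)$ to $(1,j,l)$, where $2\leq j<l<N$.

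Let $p=2^+$. Then $p\leq l$, since otherwise $v_2$ is a mark and
$(1,j,l)=(1,2,3)$ is flat. As $p\leq l<N$, the triple $(1,2,l)$ is not
flat. By (\ref{plucker}),
\begin{align*}
[0,2,l][1,j,l]-[0,j,l][1,2,l]&=[0,1,l][2,j,l]\geq 0,\\
[0,2,p][1,2,l]-[0,2,l][1,2,p]&=[0,1,2][2,p,l]\geq 0.
\end{align*}
Therefore
$$\frac{[0,j,l]}{[1,j,l]}\leq\frac{[0,2,l]}{[1,2,l]}
\leq\frac{[0,2,p]}{[1,2,p]}=1.$$
The last equality is the balance condition.
\endproof

\begin{corollary}
\label{monotone}
If $\sigma$ and $\tau$ are non-flat triples and $\sigma\leq\tau$
entrywise, then $[\sigma]\leq[\tau]$.
\end{corollary}

\startproof
If an entry of $\sigma$ is below its target but the gap after it is
$1$, then the cyclically next entry is also below its target. The
three gaps cannot all be $1$, so some step toward $\tau$ is possible.
Repeating, we get a chain of steps from $\sigma$ to $\tau$.

Up to rotation, the chain can visit a flat triple only as follows:
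$$(m-2,m,m+1)\to(m-1,m,m+1)\to(m-1,m,m+2).$$
Replace the middle term by $(m-2,m,m+2)$, which is a non-flat triple
because $N\geq 5$. Now Lemma \ref{step} applies to every step.
\endproof

\subsection{Compactness Proof}

Take a balanced lift of a seed. Since $v_2$ is a corner, we can apply
a linear map of positive determinant that makes $V_1,V_2,V_3$ the
standard basis. For each non-flat triple with $1\leq i<j<l\leq N$,
Corollary \ref{monotone} gives
\begin{equation}
\label{bound}
1=[1,2,3]\ \leq\ [i,j,l]\ \leq\ [N+1,N+2,N+3]=\lambda^3.
\end{equation}

Let $X$ be the set of $3\times N$ matrices that begin with the
identity matrix, whose flat minors vanish, and whose other maximal
minors lie in $[1,\Lambda^3]$. The set $X$ is closed. It is bounded
because each entry outside the identity block is a maximal minor, up
to sign. By \S\ref{lifts}, every matrix in $X$ represents a seed, so
$X$ maps continuously onto a compact subset of ${\cal C}(n,k)$. By
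(\ref{bound}), this subset contains the closed set
$\{\lambda\leq\Lambda\}$, which is therefore compact.

By Lemma \ref{invariance}, each orbit lies in one of these sets. This
proves Theorems \ref{compact} and \ref{effective}.

\section{Geometry of the Tiling}

\subsection{From Seeds to Spirals}

Fix a seed $S$. Let $S_m=T_{n,k}^m(S)$, and let $K_m$ be its solid
polygon. The spiral $P$ generated by $S$ is the path whose edge
$P_{m+1}P_{m+2}$ is the first side of $S_m$. So $T_{n,k}$ shifts the
labels of $P$. Each move cuts off a triangle, which the segment
$v_iv_i'$ divides in two. These halves form the {\it triangulation\/}
of $P$.

From now on we omit the relabeling in $T_{n,k}$, so that at time $m$
we have $S_m=(v_{m+1},\ldots,v_{m+N})$. The marks behave like particles
on $\Z$, each advancing one place per unit of time.

Here is why $P$ is a pentagram spiral. The {\it trail\/} of a mark is
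the path $Q$ in which $Q_i$ is the point occupied by that mark at
index $i$. The path $P$ is the trail of the first mark of $S$. Let
$Q'$ be the trail of the mark just behind that of $Q$. Just before it
moves to $i$, the points $v_i,v_{i+1},v_{i+2}$ are
$Q_i,Q_{i+1},Q_{i+2}$. Hence
$$Q_i'=(Q_{i-1}'Q_{i+1})\cap(Q_iQ_{i+2})
=(Q_{i-1}Q_{i+1})\cap(Q_iQ_{i+2}),$$
where the second equality uses the first at $i-1$. So $Q'=T(Q)$. There
are $k$ marks per period, and therefore $T^k(P)_i=P_{i+N}$.

\subsection{Support of the Tiling}

We use Schwartz's Hilbert metric argument [{\bf Sch4}, \S 6], in a
form that is symmetric under duality. For a convex polygon $K$, let
$K^*$ be the dual polygon, made of the lines that miss the interior of
$K$. For points $x,y$ and lines $f,g$, represented by vectors and
functionals, put
$$\chi(x,y;f,g)=\frac{f(x)g(y)}{f(y)g(x)}.$$

\begin{lemma}
\label{shrink}
Let $D_0,D_1,\ldots$ be convex polygons, each in the interior of the
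previous one. Suppose there is $\epsilon>0$ such that
$\chi(x,y;f,g)\geq\epsilon$ for all $q$, all $x,y\in D_{q+1}$ and all
$f,g\in D_q^*$. Then $\bigcap D_q$ is one point.
\end{lemma}

\startproof
Otherwise some line meets the $D_q$ in intervals $[a_q,b_q]$ that
decrease to $[a,b]$, with $a<b$ in an affine coordinate. Let $f,g$
support $D_q$ at $a_q,b_q$. Then
$$\chi(a,b;f,g)=\frac{(a-a_q)(b_q-b)}{(b-a_q)(b_q-a)}\to 0,$$
a contradiction.
\endproof

Between times $m$ and $m+N$, every $v_i$ is replaced by an interior
point of $K_m$. So $K_{m+N}$ lies in the interior of $K_m$. The minimum
of $\chi$ over $x,y\in K_{m+N}$ and $f,g\in K_m^*$ is thus a positive
continuous function of the projective class of $S_m$. By Theorem
\ref{compact}, it has a positive lower bound independent of $m$.

Apply Lemma \ref{shrink} to $D_q=K_{qN}$ and to $D_q=K_{-qN}^*$. We
find that $\bigcap K_m$ is a point $o$, and that exactly one line $L$
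misses the open set $U=\bigcup K_m$. In the affine plane $\R\P^2-L$,
the set $U$ is open and convex and meets every line. So it is the
whole plane. The triangulation has support
$\bigcup(K_m-K_{m+1})=U-\{o\}$, as claimed in Theorem \ref{omega}.

\subsection{Winding}

Work in the plane $U$ with origin $o$, oriented so that the polygons
run counterclockwise. Choose arguments $\theta_i$ for the points $v_i$
with $0<\theta_{i+1}-\theta_i<\pi$. Then
$\theta_{i+N}=\theta_i+2\pi$. During a move, keep the arguments of the
unmoved points.

The move at $i$ increases $\theta_i$. Indeed, $v_i'$ and $v_{i+2}$ stay
in place until the same mark moves again, and then $v_i'v_{i+2}$
becomes a side. So $o$ lies strictly to the left of the directed line
through $v_i,v_i',v_{i+2}$. The claim follows, because the old and new
values of $\theta_i$ lie in $(\theta_{i-1},\theta_{i+1})$, an interval
of length less than $\pi$.

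Write $\theta_i(m)$ for the value at time $m$. Along the edge
$P_{m+1}P_{m+2}$, the argument increases from $\theta_{m+1}(m)$ to
$\theta_{m+2}(m)=\theta_{m+2}(m+1)$. Hence
$$\arg P_{m+N+1}=\theta_{m+1}(m+N)+2\pi
\geq\theta_{m+1}(m)+2\pi=\arg P_{m+1}+2\pi.$$
This proves Theorem \ref{wind}.

Finally, $P_{m+1}P_{m+2}$ lies on $\partial K_m$. So the inward half of
$P$ converges to $o$, and the outward half leaves every compact subset
of $U$. The outward half also crosses each ray from $o$ infinitely
often, so its limit set is all of $L$. This completes the proof of
Theorem \ref{omega}.

\section{Discussion}

\subsection{The Smallest Case}

For type $(4,1)$, normalize the seed to be
$(0,0),(1,0),(1,1),(0,1),(0,t)$, with $0<t<1$. Then
$$t=\frac{[1,3,5][2,3,4]}{[1,3,4][2,3,5]},\qquad
\lambda=\frac{1}{t(1-t)}.$$
The new mark is $(s,s)$ with $s=t/(1+t)$, and the new parameter is
$(1-2s)/(1-s)=1-t$. So here one sees directly that $\lambda$ is
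invariant and proper. The calculation also confirms that $T_{4,1}$ is
an involution, as observed in [{\bf Sch4}, \S 7.1].

\subsection{Closed Polygons}

Formula (\ref{lambda}) makes sense for a polygon without marks, and
then it is not a new invariant. One has $\lambda^{-3}=O^2E$, where $O$
and $E$ are the products of the odd and even corner invariants of
[{\bf Sch3}], indexed as in [{\bf Sch4}, \S 2]. What the present
argument adds is the rule $j^+=j+2$ at a mark, which makes the
balanced lift survive a single move, and the monotonicity of its
brackets.

\section{References}

\noindent[{\bf AGPR}] N. Affolter, M. Glick, P. Pylyavskyy,
S. Ramassamy, {\it Vector-relation configurations and plabic
graphs\/}, arXiv:1908.06959, 2019.

\medskip\noindent[{\bf GSTV}] M. Gekhtman, M. Shapiro, S. Tabachnikov,
A. Vainshtein, {\it Integrable cluster dynamics of directed networks
and pentagram maps\/}, arXiv:1406.1883, 2014.

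\medskip\noindent[{\bf IP}] A. Izosimov, P. Pylyavskyy,
{\it The dimer model and dynamical incidence geometry\/},
arXiv:2512.15499, 2025.

\medskip\noindent[{\bf MB}] G. Mar\'{\i} Beffa,
{\it On the integrability of the shift map on twisted pentagram
spirals\/}, arXiv:1406.6740, 2014.

\medskip\noindent[{\bf Sch1}] R. E. Schwartz,
{\it The pentagram map\/}, Experiment. Math. {\bf 1}, 1992, 71--81.

\medskip\noindent[{\bf Sch2}] R. E. Schwartz,
{\it The pentagram map is recurrent\/}, Experiment. Math. {\bf 10},
2001, 519--528.

\medskip\noindent[{\bf Sch3}] R. E. Schwartz,
{\it Discrete monodromy, pentagrams, and the method of
condensation\/}, J. Fixed Point Theory Appl. {\bf 3}, 2008, 379--409.

\medskip\noindent[{\bf Sch4}] R. E. Schwartz,
{\it Pentagram spirals\/}, arXiv:1304.5708, 2013.

\medskip\noindent[{\bf Zou}] Z. Zou,
{\it Spirals, tic-tac-toe partition, and deep diagonal maps\/},
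Arnold Math. J. {\bf 11}, no. 4, 2025; arXiv:2412.15561.

\end{document}
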